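\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{mytheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathscr I}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kap}{Cap}
\DeclareMathOperator{\coh}{H}

\begin{document}
\title[Size and depth of capitulation]{The size and the depth of capitulation in $\Z_p^d$-extensions}
\author{Claude}
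\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\Z_p^d$-extension of a number field, we show that a single ideal of height at least two annihilates the capitulation kernels of all finite layers, we bound the layer in which a class capitulates, and we give an asymptotic formula for the orders of the kernels. We also compare their limit with the maximal pseudo-null submodule of the Iwasawa module.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
Let $K/k$ be a $\Z_p^d$-extension of a number field, with Galois group $\Gamma$, Iwasawa algebra $\Lambda=\Z_p[[\Gamma]]$ and layers $k_n$. For a finite intermediate field $E$, write $A_E$ for the $p$-part of its class group and $A'_E$ for the quotient by the classes of the primes above $p$. A class \emph{capitulates} in an extension of $E$ if it becomes trivial there. The classes that capitulate in $K$ form subgroups $\dot A_E\subset A_E$ and $\dot A'_E\subset A'_E$. Taking limits under the norm maps, we obtain
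$$\dot X_K=\varprojlim_E\dot A_E\ \subset\ X_K=\varprojlim_E A_E,\qquad \dot X'_K=\varprojlim_E\dot A'_E\ \subset\ X'_K=\varprojlim_E A'_E.$$
Let $X_K^0$ and $X_K'^0$ be the maximal pseudo-null submodules of $X_K$ and $X'_K$.

For $d=1$, Iwasawa \cite[Theorem 10]{iwa73} shows that the capitulation kernels have bounded order, and Ozaki \cite{oza95} identifies $\dot A_{k_n}$ with the image of $X_K^0$ when the ramified primes are totally ramified. For general $d$, Lai and Tan \cite[Theorem 1]{lt} prove
\begin{equation}\label{e:lt}
\dot X_K\subset X_K^0,\qquad \dot X'_K\subset X_K'^0.
\end{equation}
This concerns only the classes that belong to a norm compatible system of capitulating classes. Our first theorem applies to all capitulating classes of all the fields $E$ at once. Its part (a) contains \eqref{e:lt}.

\begin{mytheorem}\label{t:uniform}
Let $K/k$ be any $\Z_p^d$-extension.
\begin{enumerate}
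\item[(a)] There is an ideal of $\Lambda$, contained in no prime of height one, that annihilates $\dot A_E$ and $\dot A'_E$ for every $E$.
\item[(b)] There is a constant $c$ such that, for every $E$ and every $j$, each class of order $p^j$ in $\dot A_E$ or $\dot A'_E$ capitulates in the $(j+c)$th layer of $K/E$.
\end{enumerate}
\end{mytheorem}

Theorem \ref{t:uniform} is proved in \S\ref{su:ae}. If $X_K$ is pseudo-null, as Greenberg conjectures for the compositum of all $\Z_p$-extensions of $k$, then $\dot A_E=A_E$ by a result of Lai and Tan (see \cite[Corollary 1.7]{kat26}). In that case (b) is an effective principal ideal theorem for the $p$-class groups.

Next we turn to the inclusions opposite to \eqref{e:lt}. Let $f$ generate the characteristic ideal of $X_K$, and let $\Delta_f$ be the set of finite order characters $\chi$ of $\Gamma$ with $\chi(f)=0$.

\begin{mytheorem}\label{t:limit}
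The module $X_K^0/\dot X_K$ embeds into a product of fields $\Q_p(\chi)$ with $\chi\in\Delta_f$. In particular, it has no $p$-torsion. The equality $\dot X_K=X_K^0$ holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\Delta_f$ is empty, for instance $f$ is a power of $p$;
\item[(ii)] $K$ has only one prime above $p$;
\item[(iii)] $k$ is an imaginary quadratic field.
\end{enumerate}
The same assertions hold for $X'_K$ and its characteristic ideal. Moreover, $\dot X'_K=X_K'^0$ if
\begin{enumerate}
\item[(iv)] $K$ contains the cyclotomic $\Z_p$-extension of $k$, and the Gross--Kuz'min conjecture holds for the finite cyclic extensions of $k$ in $K$.
\end{enumerate}
\end{mytheorem}

The Gross--Kuz'min conjecture for $E$ says that $X'_{E_\infty}$ has finite $\Gal(E_\infty/E)$-coinvariants, where $E_\infty$ is the cyclotomic $\Z_p$-extension of $E$. Theorem \ref{t:limit} is proved in \S\ref{su:xk}. It shows that
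$$T_K:=X_K^0[p^\infty]$$
always lies in $\dot X_K$. This submodule governs the size of the kernels $\dot A_n:=\dot A_{k_n}$.

\begin{mytheorem}\label{t:growth}
Let $d\geq2$. The kernel and the cokernel of the natural map $(T_K)_{\Gal(K/k_n)}\to\dot A_n$ have $p$-rank $O(p^{(d-2)n})$. There is a real number $\kappa\geq0$, depending only on $T_K$, such that
$$\log_p|\dot A_n|=\kappa\, p^{(d-1)n}+O(np^{(d-2)n}).$$
We have $\kappa>0$ if and only if $X_K$ has an associated prime of height two containing $p$. The same assertions hold for $\dot A'_n$ and $X'_K$.
\end{mytheorem}

The proof is in \S\ref{su:order}. The constructions of \S\ref{s:examples} mark the limits of these results.

\begin{mytheorem}\label{t:sharp}
Let $p$ be odd.
\begin{enumerate}
\item[(a)] For every $d\geq2$ there is a $\Z_p^d$-extension with $\kappa>0$.
\item[(b)] There are a $\Z_p^2$-extension, a constant $c$ and classes $x_n\in\dot A_n$, of order between $p^{n-c}$ and $p^n$, such that $x_n$ does not capitulate in $k_m$ for $n\leq m<2n-c$.
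\item[(c)] If $\dot X_K=X_K^0$ for all $\Z_p^2$-extensions of number fields, then Leopoldt's conjecture at $p$ holds for every totally real field having only one prime above $p$.
\end{enumerate}
\end{mytheorem}

By (a), the module $\dot X_K$ can have codimension exactly two, so the height in Theorem \ref{t:uniform}(a) cannot be raised. By (b), the coefficient of $j$ in Theorem \ref{t:uniform}(b) cannot be lowered, and the error term in Theorem \ref{t:growth} is attained for $d=2$. We do not prove $\dot X_K=X_K^0$ in general, and (c) shows that a proof would settle an open case of Leopoldt's conjecture. We know of no example with $d\geq2$ in which condition (i) fails.

The closest earlier work on the converse of \eqref{e:lt} is that of Fujii \cite{fuj24}. He assumes that $k$ has one prime above $p$, totally ramified in $K$, and shows that $X_K^0\neq0$ forces some $\dot A_E$ to be non-zero, and conversely if $A_k$ is cyclic. His hypothesis is a special case of (ii). Lim \cite{lim26} studies the analogous question for even $K$-groups.

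Our arithmetic starting point is a module constructed by Kataoka \cite{kat26}, whose coinvariants have the groups $A_E$ as their torsion subgroups. He uses it to reprove the duality theorem of \cite{lt}. We pass to its transpose, a device brought into Iwasawa theory by Jannsen \cite{jan89}, and obtain a module that describes the duals of the groups $\dot A_E$ in the same way. The main point is that this second module embeds into a permutation module (Lemma \ref{l:embed}). As in \cite{lt}, Monsky's theorem on zero sets is needed. The shape of the formula in Theorem \ref{t:growth}, and the comparison of consecutive layers in Lemma \ref{l:length}, follow Monsky's work on class numbers \cite{mon89}.

\subsection{Notation and preliminary remarks}\label{su:notation}
The letter $U$ denotes an open subgroup of $\Gamma$. Put $\Lambda_U=\Z_p[\Gamma/U]$, $\I_U=\ker(\Lambda\to\Lambda_U)$ and $U^{(n)}=U^{p^n}$. The $n$th layer of $K/K^U$ is the fixed field of $U^{(n)}$. Characters of $\Gamma$ are $\bar\Q_p$-valued and of finite order. A character $\chi$ extends to a ring homomorphism $\Lambda\to\Q_p(\chi)$, whose kernel we denote by $\fq_\chi$.

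Let $N$ be a finitely generated $\Lambda$-module and $N_U=N/\I_UN$. For open $V\subset U$, multiplication by the norm element of $U/V$ gives the \emph{transfer} $N_U\to N_V$. Define
$$\Kap_U(N)=\bigcup_{V\subset U}\ker(N_U\to N_V),\qquad \fG(N)=\varprojlim_U\,(N_U[p^\infty])\subset N,$$
the second notation being that of \cite{kat26}. The transfer followed by the projection is multiplication by $[U:V]$, so $\Kap_U(N)\subset N_U[p^\infty]$. An element of $N$ lies in $\fG(N)$ if and only if it vanishes in $N\otimes_\Lambda\Q_p(\chi)$ for every $\chi$. Every homomorphism $N\to\Lambda$ kills $\fG(N)$, which is therefore $\Lambda$-torsion.

A \emph{permutation module} is a finite direct sum $P$ of modules $\Z_p[[\Gamma/H]]$ with $H$ closed. Each $P_U$ is free over $\Z_p$.

We shall use Brumer's theorem \cite{bru67} in the following form: for a number field $E\subset\bar\Q_p$, the $p$-adic logarithm induces an injection $\bar\Q\otimes\mathcal O_E^*\to\bar\Q_p$.

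\section{Coinvariants of $\Gamma$-modules}\label{s:coinv}

\subsection{Flats and permutation modules}\label{su:flats}
Let $\Gamma=H\times\Gamma'$ and let $\theta$ be a character of $H$. The characters of $\Gamma$ extending $\theta$ form a \emph{flat}, whose \emph{codimension} $e$ is the rank of $H$. It contains $O(p^{(d-e)n})$ characters of $\Gamma/\Gamma^{(n)}$. The \emph{ideal of the flat} is the intersection of the corresponding $\fq_\chi$. This is the kernel of $\Lambda\to\Z_p[\theta][[\Gamma']]$, and it defines a minimal prime of the reduced ring $\Z_p[[\Gamma/\ker\theta]]$. If $e=1$, it is generated by a cyclotomic polynomial in a generator of $H$, and we call it a \emph{cyclotomic prime}.

\begin{theorem}[{Monsky, \cite[Theorems 2.2, 2.6]{mon81}}]\label{t:monsky}
For an ideal $\mathfrak c\subset\Lambda$, the set $\Delta_{\mathfrak c}$ of characters vanishing on $\mathfrak c$ is a finite union of flats.
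\end{theorem}

The case of principal ideals implies the general one, as the intersection of two flats is a finite union of flats.

\begin{lemma}\label{l:embed}
A finitely generated $\Lambda$-module $M$ with $\fG(M)=0$ embeds into a permutation module.
\end{lemma}
\begin{proof}
Let $x\in M$ have prime annihilator $\fp$, and let $s\notin\fp$. Then $sx$ is non-zero in some $M\otimes_\Lambda\Q_p(\chi)$. Necessarily $\chi\in\Delta_\fp$ and $\chi(s)\neq0$. This has two consequences. First, $sx\notin\fp M$. Second, $\fp=\bigcap_{\chi\in\Delta_\fp}\fq_\chi$. By Theorem \ref{t:monsky}, the prime $\fp$ is then a finite intersection of ideals of flats, hence equal to one of them. So $\Lambda/\fp$ embeds into some $\Z_p[[\Gamma/\ker\theta]]$.

For each associated prime $\fp$ of $M$, let $M(\fp)$ be the quotient of $M/\fp M$ by its $\Lambda/\fp$-torsion. It embeds into a power of $\Lambda/\fp$. By the first consequence, the kernel of $M\to\bigoplus_\fp M(\fp)$ has no element with prime annihilator, so it is zero.
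\end{proof}

\subsection{An Artin--Rees lemma}\label{su:ar}
Huneke's uniform Artin--Rees theorem \cite[Theorem 4.12]{hun92} says that, for finitely generated modules $N\subset N'$ over a complete noetherian local ring, there is an integer $e$ such that $N\cap I^{m}N'\subset I^{m-e}N$ for \emph{all} ideals $I$ and all $m\geq e$.

\begin{lemma}\label{l:ar}
Let $M\subset P$ be finitely generated $\Lambda$-modules. There is a constant $c$ such that, for all $U$ and all $j\geq0$,
$$M\cap\I_{U^{(j+c)}}P\subset p^jM+\I_UM.$$
\end{lemma}
\begin{proof}
Pulling back along a surjection from a free module, we may assume that $P$ is free. Let $M'/M$ be the $p$-power torsion of $P/M$, and choose $a$ with $p^aM'\subset M$. Take $e\geq1$ for which Huneke's theorem holds for both $M\subset M'$ and $M'/pM'\subset P/pP$. Put $J=\I_U^e$ and $\fb=(p)+J$. Since $\I_U$ is generated by a regular sequence and $\Lambda_U$ has no $p$-torsion, no $\Lambda/J^i$ has $p$-torsion. We claim that
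\begin{equation}\label{e:ar}
M'\cap\fb^lP\subset\fb^{l-1}M'\qquad(l\geq1).
\end{equation}
This is clear for $l=1$. Let $l\geq2$ and let $x$ lie in the left-hand side. Write $x=x_1+pz$ with $x_1\in J^lP$ and $z\in\fb^{l-1}P$. By Huneke's theorem modulo $p$, we can also write $x=x_2+py$ with $x_2\in J^{l-1}M'$ and $y\in M'$. Then $p(y-z)\in J^{l-1}P$, so $y-z\in J^{l-1}P$. Hence $y\in M'\cap\fb^{l-1}P$, which lies in $\fb^{l-2}M'$ by induction. This proves \eqref{e:ar}.

For $u\in U$ we have $u^{p^e}-1\in\fb$. If $\gamma\in\Gamma$ and $\gamma-1\in\fb^i$ with $i\geq1$, then $\gamma^p-1\in\fb^{i+1}$. Thus, for $c=a+e+1$, we have $\I_{U^{(j+c)}}\subset\fb^{j+a+2}$. By \eqref{e:ar}, an element of $M\cap\I_{U^{(j+c)}}P$ lies in
$$\fb^{j+a+1}M'\subset p^{j+a}M'+J^2M'\subset p^jM+J^2M'.$$
Finally, $M\cap J^2M'\subset JM\subset\I_UM$.
\end{proof}

\subsection{The transfer maps}\label{su:transfer}
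Let $Z$ be a finitely generated torsion $\Lambda$-module, presented by a matrix $\Theta$. Set
$$Z=\Lambda^b/\Theta\Lambda^a,\qquad Y=\Lambda^a/\Theta^{t}\Lambda^b,\qquad W=\fG(Y),\qquad M=Y/W.$$
As $Z$ is torsion, the transpose $\Theta^t$ is injective. So $Y$ has projective dimension at most one, and has no non-zero pseudo-null submodule.

Let $\epsilon_U:\Q_p[\Gamma/U]\to\Q_p$ take the coefficient of the identity. The forms $\epsilon_U(x\cdot x')$ on $\Lambda_U^a$ and $\Lambda_U^b$ are unimodular, and $\Theta^t$ is adjoint to $\Theta$ with respect to them. The theory of elementary divisors therefore gives a perfect pairing
\begin{equation}\label{e:pair}
Z_U[p^\infty]\times Y_U[p^\infty]\longrightarrow\Q_p/\Z_p,\qquad\langle x,y\rangle_U=\epsilon_U(x\cdot\rho),
\end{equation}
where $x\in\Lambda_U^b$ and $y\in\Lambda_U^a$ are representatives and $\rho\in\Q_p[\Gamma/U]^b$ solves $\Theta^t\rho=y$. We have $\langle\lambda x,y\rangle_U=\langle x,\lambda y\rangle_U$ for $\lambda\in\Lambda$. If $\nu$ is the norm element of $U/V$, then $\epsilon_V(\nu r)=\epsilon_U(r)$. Hence the transfer $Z_U\to Z_V$ is adjoint to the projection $Y_V\to Y_U$.

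\begin{lemma}\label{l:dual}
The annihilator of $\Kap_U(Z)$ under \eqref{e:pair} is the image of $W$. Hence $\Kap_U(Z)$ is dual to $M_U[p^\infty]$, with transfers adjoint to projections. Furthermore, $\fG(M)=0$.
\end{lemma}
\begin{proof}
The annihilator of $\ker(Z_U\to Z_V)$ is the image of $Y_V[p^\infty]$. These groups are finite, so the intersection of their images is the image of their limit $W$. Now $M_U$ is the quotient of $Y_U$ by this finite image. This gives the duality. It also shows that an element of $Y$ which is torsion in every $M_U$ is torsion in every $Y_U$, and so lies in $W$.
\end{proof}

\begin{proposition}\label{p:uniform}
There are an ideal of $\Lambda$, contained in no prime of height one, that annihilates every $\Kap_U(Z)$, and a constant $c$ such that the transfer $Z_U\to Z_{U^{(j+c)}}$ kills $\Kap_U(Z)[p^j]$ for all $U$ and $j$.
\end{proposition}
\begin{proof}
By Lemmas \ref{l:embed} and \ref{l:dual}, $M$ is a submodule of a permutation module $P$. Let $\fp$ be a prime of height one. The localization at $\fp$ of a module $\Z_p[[\Gamma/H]]$ is zero, or $\Lambda_\fp$, or the residue field. So $M_\fp$ is a sum of copies of $\Lambda_\fp$ and of the residue field, and the latter occurs only if it occurs in $P_\fp$. Thus $M_\fp\simeq P'_\fp$ for a permutation module $P'$. Clearing denominators, we find $h\notin\fp$ such that multiplication by $h$ on $M$ factors through $P'$. Since $P'_U$ is free over $\Z_p$, the element $h$ kills $M_U[p^\infty]$, and hence $\Kap_U(Z)$, for every $U$. So the common annihilator of these groups is not contained in $\fp$.

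Take $c$ from Lemma \ref{l:ar} and put $V=U^{(j+c)}$. Suppose $m\in M$ is torsion in $M_V$. Then $m$ vanishes in $P_V$, so $m\in p^jM+\I_UM$. Its image in $M_U$ is torsion and divisible by $p^j$, and therefore lies in $p^j(M_U[p^\infty])$. Thus the projection sends $M_V[p^\infty]$ into $p^j(M_U[p^\infty])$. The second assertion is the dual of this.
\end{proof}

\subsection{The groups $\dot A_E$}\label{su:ae}
We recall Kataoka's construction \cite[Theorems 1.3, 1.4]{kat26}. From here to the end of \S\ref{s:growth}, the symbols $A$ and $X$ may be read throughout as $A'$ and $X'$, unless we say otherwise.

Write $X=X_K=\Gal(L/K)$ and $G=\Gal(L/k)$. For $v\mid p$, let $B_v\subset G$ be the inertia group of a place above $v$, or its decomposition group in the case of $A'$. It injects into $\Gamma$. The set $\Sigma$ of those $v$ with $B_v\neq1$ is not empty. Let $Z$ be the module of $X$-coinvariants of the kernel of the augmentation
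$$\bigoplus_{v\in\Sigma}\Z_p[[G/B_v]]\longrightarrow\Z_p.$$
For $E=K^U$, take the homology sequence of $\Gal(L/E)$. By Shapiro's lemma, the cokernel of the map induced on $\coh_1$ by the augmentation is the quotient of $\Gal(L/E)^{ab}$ by the inertia (respectively decomposition) groups above $p$. This is $A_E$, and we get the exact sequence
\begin{equation}\label{e:kat}
0\longrightarrow A_E\longrightarrow Z_U\longrightarrow\bigoplus_{v\in\Sigma}\Z_p[\Gamma/UB_v]\longrightarrow\Z_p\longrightarrow0.
\end{equation}
By class field theory, norm maps correspond to projections and capitulation maps to transfers. In the limit,
\begin{equation}\label{e:katlim}
0\longrightarrow X\longrightarrow Z\longrightarrow\bigoplus_{v\in\Sigma}\Z_p[[\Gamma/B_v]]\longrightarrow\Z_p\longrightarrow0.
\end{equation}
As $X$ is finitely generated and torsion \cite{gre73}, so is $Z$. We conclude that
\begin{equation}\label{e:dict}
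A_E=Z_U[p^\infty],\qquad\dot A_E=\Kap_U(Z),\qquad X=\fG(Z).
\end{equation}

\begin{proof}[Proof of Theorem {\em\ref{t:uniform}}]
Apply Proposition \ref{p:uniform} to the two modules $Z$. Take the product of the two ideals and the larger of the two constants.
\end{proof}

\subsection{The module $\dot X_K$}\label{su:xk}
Keep this $Z$ and the notation of \S\ref{su:transfer}.

\begin{lemma}\label{l:fw}
We have $fW=0$.
\end{lemma}
\begin{proof}
The inertia groups generate an open subgroup $U_0\subset\Gamma$. The cokernel of $X\to A_{k_n}$ is the Galois group of an unramified subextension of $K/k_n$, hence a quotient of $\Gamma^{(n)}/U_0^{(n)}$. So it is killed by $\I_\Gamma$ and by $[\Gamma:U_0]$. Since $fX$ is pseudo-null, there is an ideal $\mathfrak c$, contained in no prime of height one, such that $f\mathfrak c$ kills every $A_{k_n}$. By \eqref{e:pair} it kills $W$. Thus $fW$ is a pseudo-null submodule of $Y$, and is zero.
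\end{proof}

Let $Q$ be the fraction field of $\Lambda$. Put $R=\varprojlim_U\Q_p[\Gamma/U]$, which is the product of the fields $\Q_p(\chi)$ over the characters up to conjugacy. Let $x\in\Lambda^b$ and $y\in\Lambda^a$ represent elements of $X_K^0$ and $W$. Then $x\in\Theta R^a$, and we can solve
$$y=\Theta^t\rho,\quad\rho\in R^b,\qquad\qquad y=\Theta^t\rho_0,\quad\rho_0\in Q^b.$$
The product $x\cdot\rho\in R$ does not depend on the choice of $\rho$. If $s\in\Lambda$ kills $X_K^0$, then $sx=\Theta\xi$ with $\xi\in\Lambda^a$, and $s(x\cdot\rho_0)=\xi\cdot y\in\Lambda$. The elements $s$ have no common prime factor, so $x\cdot\rho_0\in\Lambda$. The difference
$$[x,y]=x\cdot\rho-x\cdot\rho_0\in R$$
vanishes if $x\in\Theta\Lambda^a$ or $y\in\Theta^t\Lambda^b$. It thus defines a $\Lambda$-bilinear pairing $X_K^0\times W\to R$.

\begin{lemma}\label{l:kernel}
The left kernel of this pairing is $\dot X_K$.
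\end{lemma}
\begin{proof}
We know that $\dot X_K\subset X_K^0$. By Lemma \ref{l:dual}, the class of $x$ lies in $\dot X_K$ if and only if $\epsilon_U(x\cdot\rho)\in\Z_p$ for all $U$ and $y$. Since $y$ may be multiplied by any element of $\Gamma$, this means $x\cdot\rho\in\Lambda$, or $[x,y]\in\Lambda$, for all $y$. As $[x,y]$ is $\Lambda$-torsion, it lies in $\Lambda$ only if it is zero.
\end{proof}

\begin{proof}[Proof of Theorem {\em\ref{t:limit}}]
By Lemma \ref{l:fw}, we have $\chi([x,y])=0$ unless $\chi\in\Delta_f$. Pairing with generators of $W$ now gives the required embedding. Case (i) follows. So does the equality for $d=1$, where $X_K^0$ is finite. Assume $d\geq2$.

In case (ii), the sequences \eqref{e:kat} and \eqref{e:katlim} for $A'$ show that all coinvariants $(X'_K)_U$ are finite. So no $\fq_\chi$ is in the support of $X'_K$. The kernel of $X_K\to X'_K$ is cyclic over $\Z_p$, so the two modules have the same characteristic ideal. Hence (i) applies to both.

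In the two remaining cases we fix $\chi$ and show that $\chi([x,y])=0$ for all $x,y$. Let $\fq=\fq_\chi$ and let $E$ be the cyclic extension of $k$ cut out by $\chi$.

Consider (iv). Let $H=\Gal(K/E_\infty)$, with $E_\infty/E$ cyclotomic. The localization $\mathcal D=\Z_p[[\Gamma/H]]_\fq$ is a discrete valuation ring with residue field $\Q_p(\chi)$. The limit of \eqref{e:kat} along $E_\infty$ shows that $Z_H/X'_{E_\infty}$ embeds into a permutation module of finite $\Z_p$-rank. By hypothesis $(X'_{E_\infty})_\fq=0$. Therefore
$$Z\otimes_\Lambda\mathcal D=Z\otimes_\Lambda\Q_p(\chi).$$
The class of $x$ vanishes in the right-hand side, so $x=\Theta\eta$ for some $\eta\in\mathcal D^a$. Also, since $Z\otimes_\Lambda\mathcal D$ is $\mathcal D$-torsion, $Z$ is killed by some $s\in\Lambda$ with non-zero image in $\mathcal D$. From $s\Lambda^b\subset\Theta\Lambda^a$ we get $s\rho_0\in\Lambda^b$, so $\rho_0$ can be specialized to the fraction field of $\mathcal D$. There $x\cdot\rho_0=\Theta\eta\cdot\rho_0=\eta\cdot y$. In the same way $\chi(x\cdot\rho)=\chi(\eta\cdot y)$. Hence $\chi([x,y])=0$.

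Consider (iii), with $d=2$. The ring $\Lambda_\fq$ is regular of dimension two; let $\mathfrak m$ be its maximal ideal. It suffices to prove:
\begin{equation}\label{e:cyclic}
\text{$X_\fq$ embeds into $\Lambda_\fq/J$ for some ideal $J\not\subset\mathfrak m^2$.}
\end{equation}
Indeed, $\Lambda_\fq/J$ is then either of finite length, so that $\chi(f)\neq0$, or a discrete valuation ring, so that $(X_K^0)_\fq=0$.

First, $X_\fq$ is cyclic. To see this, use the exact sequence
$$0\to\coh^1(\Gamma,\Q_p(\chi))\to\coh^1(G,\Q_p(\chi))\to\Hom_\Gamma(X,\Q_p(\chi))\to\coh^2(\Gamma,\Q_p(\chi)).$$
If $\chi=1$, the first map is bijective and the last group has dimension one. If $\chi\neq1$, the cohomology of $\Gamma$ vanishes. In this case the $\chi$-parts of the local units of $E$ above $p$ and of its global units have ranks two and one, so $\coh^1(G,\Q_p(\chi))$ has dimension at most one by Brumer's theorem.

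If $p$ does not split in $k$, its inertia group is open in $\Gamma$. If $p=v\bar v$ splits, the inertia groups have rank one. The decomposition groups are then open, because a generator of a power of $v$ is not a root of unity in $k_{\bar v}$. So $X_K=X'_K$, and to prove \eqref{e:cyclic} we use the module $Z$ belonging to $A'$. In all cases the groups $B_v$ are now open, and \eqref{e:kat}, \eqref{e:katlim} give $X_\fq=\mathfrak mZ_\fq$. If $Z_\fq=\Lambda_\fq/J$ is cyclic, then $J\not\subset\mathfrak m^2$ because $\mathfrak mZ_\fq$ is cyclic too, and \eqref{e:cyclic} holds.

By \eqref{e:kat}, the only other possibility is that $p=v\bar v$ splits, and that $\chi\neq1$ is trivial on both decomposition groups. Let $E'$ be the compositum of $E$ and the $\Z_p$-extension of $k$ unramified outside $v$. Then $H=\Gal(K/E')\simeq\Z_p$, and only primes above $\bar v$ ramify in $K/E'$. The module $X_H$ lies in $\Gal(L/E')^{ab}$. The latter maps to the unramified Iwasawa module of $E'$, with kernel generated by the inertia groups above $\bar v$. This kernel is a quotient of $\Z_p[\Gamma/B_{\bar v}]$. The unramified Iwasawa module of $E'$ vanishes at $\fq$: otherwise, inflation and restriction would give a non-zero $\chi$-equivariant homomorphism $\Gal(\bar E/E)\to\Q_p(\chi)$ unramified outside $v$, which Brumer's theorem excludes. So $(X_H)_\fq$ has length at most one. Writing $X_\fq=\Lambda_\fq/J$, we see that $J$ and one further element generate an ideal containing $\mathfrak m$. As $J\subset\mathfrak m^2$ would then make $\mathfrak m$ principal, \eqref{e:cyclic} follows.
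\end{proof}

\section{Growth along the layers}\label{s:growth}
In this section $d\geq2$, all $\Lambda$-modules are finitely generated, and $N_n$ stands for $N_{\Gamma^{(n)}}$.

\subsection{Small modules}\label{su:small}
Let $\fH$ be the set of primes of $\Lambda$ of height two that contain $p$. A $\Lambda$-module $N$ is \emph{small} if $N_\fP=0$ for all $\fP\in\fH$, that is, if $\dim N/pN\leq d-2$. A sequence of $\Z_p$-modules is \emph{small} if its $n$th term can be generated by $O(p^{(d-2)n})$ elements. Both notions pass to subquotients and extensions.

The next lemma is standard. It holds for $\Gamma$ of any rank, and we shall also apply it to subgroups of rank $d-1$.

\begin{lemma}\label{l:koszul}
If $\dim N/pN\leq\delta$ with $\delta\geq0$, then each $\coh_i(\Gamma^{(n)},N)$ can be generated over $\Z_p$ by $O(p^{\delta n})$ elements.
\end{lemma}
\begin{proof}
We may assume $N=\Lambda/\fp$ with $\fp$ prime. If $p\notin\fp$, then $\coh_i(\Gamma^{(n)},N)/p$ embeds into $\coh_i(\Gamma^{(n)},N/pN)$. So we may assume $pN=0$. Put $q=p^n$. The groups in question are the Koszul homology groups of $N$ on the $q$th powers of the variables $t_i$ of $\F_p[[\Gamma]]$. Extend $\F_p$ to a finite field and make a linear change of variables, so that $N/(t_1,\dots,t_\delta)N$ is finite. This changes the $t_i^q$ linearly too. The total length of the Koszul homology on $t_1^q,\dots,t_\delta^q$ is at most $q^\delta$ times that on $t_1,\dots,t_\delta$, and each further element at most doubles it.
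\end{proof}

In particular, if $N\to N'$ has small kernel and cokernel, so do the maps $N_n\to N'_n$. By the snake lemma, $N_n[p^\infty]$ is then small if and only if $N'_n[p^\infty]$ is.

\begin{lemma}\label{l:small}
\begin{enumerate}
\item[(a)] If $N_\fP$ is free for all $\fP\in\fH$, then $N_n[p^\infty]$ is small.
\item[(b)] If no prime in $\fH$ and no cyclotomic prime is associated to $N$, then $\coh_1(\Gamma^{(n)},N)$ is small.
\item[(c)] If $N$ is a torsion submodule of a permutation module, then $N_n[p^\infty]$ is small.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The dual of $N_n[p^\infty]$ is $\Ext^1_{\Z_p}(N_n,\Z_p)\simeq\Ext^1_{\Lambda_n}(N_n,\Lambda_n)$, which embeds into $\Ext^1_\Lambda(N,\Lambda_n)$. A finite free resolution of $N$ gives the spectral sequence
$$\coh_j(\Gamma^{(n)},\Ext^i_\Lambda(N,\Lambda))\Longrightarrow\Ext^{i-j}_\Lambda(N,\Lambda_n).$$
Only terms with $i\geq1$ contribute to $\Ext^1$. For these, $\Ext^i_\Lambda(N,\Lambda)$ is small, and Lemma \ref{l:koszul} applies.

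(b) Let $N'$ be the kernel of a surjection from a free module onto $N$. By the Auslander--Buchsbaum formula, $N'$ satisfies the hypothesis of (a). As $\coh_1(\Gamma^{(n)},N)\subset N'_n$, its torsion is small. It remains to bound its rank. The dimensions of the spaces $\Tor_1^\Lambda(N,\Q_p(\chi))$ are bounded, and they are zero unless $\chi\in\Delta_{\mathfrak c}$, where $\mathfrak c$ defines the locus on which $N$ is not free. No cyclotomic prime contains $\mathfrak c$. By Theorem \ref{t:monsky}, $\Delta_{\mathfrak c}$ is a finite union of flats of codimension at least two. So the rank is $O(p^{(d-2)n})$.

(c) We have $N\subset\bigoplus_i\Z_p[[\Gamma/H_i]]$ with all $H_i\neq1$. The summands with $H_i$ of rank at least two are small. Group the others according to the rank one direct summand $\overline{\langle\gamma\rangle}$ of $\Gamma$ that contains $H_i$, and let $N^\gamma$ be the image of $N$ in the corresponding partial sum. The only prime of $\fH$ that can be in the support of $N^\gamma$ is $(p,\gamma-1)$, and these primes are distinct for distinct summands. Hence $N\to\bigoplus_\gamma N^\gamma$ has small kernel and cokernel, and we may assume $N=N^\gamma$.

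Write $\Gamma=\overline{\langle\gamma\rangle}\times\Gamma'$. For large $n$ we have $N_n=N_{\Gamma'^{(n)}}$. Over $\Z_p[[\Gamma']]$ the module $N$ is finitely generated and torsion free, so it has a free submodule with the same localization at $(p)$. The quotient has dimension at most $d-2$ modulo $p$. Lemma \ref{l:koszul} for $\Gamma'$ completes the proof.
\end{proof}

\subsection{Modules of finite exponent}\label{su:length}

\begin{lemma}\label{l:length}
Let $T$ be a pseudo-null $\Lambda$-module killed by a power of $p$. Then $\log_p|T_n|=\kappa p^{(d-1)n}+O(p^{(d-2)n})$ for a real number $\kappa\geq0$, and $\kappa>0$ if and only if $T$ is not small.
\end{lemma}
\begin{proof}
Let $\varphi$ be the endomorphism of $\Lambda$ induced by $\gamma\mapsto\gamma^p$. It lifts the Frobenius of $\Lambda/p$. Let $\varphi^s_*T$ denote $T$ with $\Lambda$ acting through $\varphi^s$. Then $(\varphi^s_*T)_n=T_{n+s}$, and $(\varphi_*^sT)_\fP=\varphi_*^s(T_\fP)$ for $\fP\in\fH$. We claim that, for large $s$,
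\begin{equation}\label{e:frob}
\varphi^{s+1}_*T_\fP\simeq(\varphi^s_*T_\fP)^{p^{d-1}}.
\end{equation}

Choose $m$ such that $T_\fP$ is a module over $B=\Lambda_\fP/\fP^m\Lambda_\fP$. The residue field $F$ of $B$ satisfies $[F:F^p]=p^{d-1}$. Let $C$ be a Cohen ring of $F$ reduced modulo $p^m$. Choose a homomorphism $C\to B$ inducing the identity on $F$, and an endomorphism $\phi$ of $C$ lifting Frobenius. For $s\geq m$, the Witt polynomial $\sum_{i\leq s}p^ix_i^{p^{s-i}}$, evaluated in $B$ or in $C$, depends only on the residues of the $x_i$. It thus defines a ring homomorphism $w_s$ from the Witt vectors $\mathbb W(F)$ to $C$, and $w_{s+1}=\phi\circ w_s$. By Dwork's lemma, there is a ring homomorphism $\Lambda\to\mathbb W(\Lambda)$ whose ghost components are the $\varphi^s$. Let $\delta:\Lambda\to\mathbb W(F)$ be its reduction. Then $\varphi^s:\Lambda\to B$ is the composition of $w_s\circ\delta$ with $C\to B$. So $\varphi^s_*T_\fP$ and $\varphi^{s+1}_*T_\fP$ are the restrictions, along $w_s\circ\delta$, of the $C$-modules $T_\fP$ and $\phi_*T_\fP$. A $C$-module $N$ of finite length is determined by the numbers $\dim_Fp^iN/p^{i+1}N$, and $\phi_*$ multiplies these by $p^{d-1}$. This proves \eqref{e:frob}.

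Only finitely many $\fP\in\fH$ lie in the support of $T$, and they are minimal there. So, for a fixed large $s$, there is a homomorphism $\varphi_*^{s+1}T\to(\varphi_*^sT)^{p^{d-1}}$ whose kernel and cokernel are small and of finite exponent. Put $\ell_n=\log_p|T_n|$. Lemma \ref{l:koszul} gives $\ell_{n+1}=p^{d-1}\ell_n+O(p^{(d-2)n})$. Hence $\ell_n/p^{(d-1)n}=\kappa+O(p^{-n})$ for some $\kappa\geq0$.

If $T$ is small, then $\kappa=0$ by Lemma \ref{l:koszul}. Otherwise $T/pT$ has dimension $d-1$. Since $T_n$ maps onto the quotient of $T/pT$ by the $p^n$th power of the maximal ideal, the Hilbert--Samuel polynomial shows that $\kappa>0$.
\end{proof}

\subsection{The order of $\dot A_n$}\label{su:order}

\begin{proof}[Proof of Theorem {\em\ref{t:growth}}]
Let $Z$ be as in \S\ref{su:ae} and put $T=T_K$. By \eqref{e:katlim}, $T$ is the largest pseudo-null submodule of $Z$ killed by a power of $p$. So no prime of $\fH$ is associated to $Z/T$.

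The cokernel of $T_n\to\dot A_n$ embeds into $\Kap_{\Gamma^{(n)}}(Z/T)$. Apply \S\ref{su:transfer} to $Z/T$, and let $M_t$ be the $\Lambda$-torsion submodule of the resulting $M$. For $\fP\in\fH$, the module $(Z/T)_\fP$ has projective dimension at most one. In a suitable basis over $\Lambda_\fP$ we thus have $\Theta=(\Theta_0\ \,0)$, with $\Theta_0$ square and non-singular. Hence $M/M_t$, which is the torsion free quotient of $Y$, is free at $\fP$. Consider the exact sequence
$$\coh_1(\Gamma^{(n)},M/M_t)\longrightarrow(M_t)_n\longrightarrow M_n\longrightarrow(M/M_t)_n.$$
The first term is small by Lemma \ref{l:small}(b). The second has small torsion by Lemmas \ref{l:embed} and \ref{l:small}(c), and the last has small torsion by Lemma \ref{l:small}(a). So $M_n[p^\infty]$ is small. By Lemma \ref{l:dual}, so is the cokernel.

We turn to the kernel of $T_n\to Z_n$. For $\fP\in\fH$ in the support of $T$, let $T^\fP$ and $Z^\fP$ be the images of $T$ and $Z$ in $Z_\fP$. A power of $\fP$ kills $T^\fP$, so $T\to\bigoplus_\fP T^\fP$ has small kernel and cokernel. It is therefore enough to show that each $(T^\fP)_n\to(Z^\fP)_n$ has small kernel.

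Suppose that $\fP$ contains no cyclotomic prime. The associated primes of $Z^\fP$ lie in $\fP$. The module $Z^\fP/T^\fP$ agrees with $Z/T$ at $\fP$, and with $Z^\fP$ at the other primes of height at most two. So it satisfies the hypothesis of Lemma \ref{l:small}(b), and the kernel is small.

Otherwise $\fP=(p,\gamma-1)$, with $\Gamma=\overline{\langle\gamma\rangle}\times\Gamma'$. By the Artin--Rees lemma, $T^\fP$ embeds into $N=Z^\fP/\fP^mZ^\fP$ for some $m$. For large $n$, the element $\gamma^{p^n}$ acts trivially on $N$. The kernel of $(T^\fP)_n\to N_n$ is then a quotient of $\coh_1(\Gamma'^{(n)},N/T^\fP)$. Over $\Z_p[[\Gamma']]$, the module $N/T^\fP$ has a finite filtration whose quotients are $\F_p[[\Gamma']]$ or proper quotients of it. The former have no $\coh_1$, and the latter have dimension at most $d-2$. By Lemma \ref{l:koszul}, the kernel is again small.

This proves the first assertion. By Cuoco and Monsky \cite[Theorem 2.8]{cm81}, for any finitely generated $\Lambda$-module $N$ there is a constant $c$ such that $p^{dn+c}$ kills $N_n[p^\infty]$ for all $n$. Applying this to $Z$, we get
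$$\log_p|\dot A_n|=\log_p|T_n|+O(np^{(d-2)n}).$$
Lemma \ref{l:length} gives the formula. Finally, $T$ fails to be small exactly when some prime of $\fH$ is associated to $X$.
\end{proof}

\section{Three constructions}\label{s:examples}
We now prove Theorem \ref{t:sharp}. Here $p$ is odd, $A$ and $X$ have their original meaning, and $\V_E$ is the group of $p$-units of $E$.

\subsection{A kernel of codimension two}\label{su:exa}
We use primes that split completely in an anticyclotomic extension, as Iwasawa does to produce positive $\mu$-invariants \cite{iwa73b}.

Take a totally real field $F^+$ of degree $d$ in which $p$ splits completely. Let $F$ be its compositum with an imaginary quadratic field in which $p$ is inert. Let $F_\infty/F$ be the $\Z_p^d$-extension on whose Galois group $\Gamma$ complex conjugation acts by $-1$, and let $F_n$ be its layers. By class field theory, the $d$ inertia groups $I_v$, $v\mid p$, have rank one and are independent. The map from the local units at $v$ to $I_v\otimes\Q$ is a multiple of $u\mapsto\log u-\log\bar u$. For a prime of $F$ inert over $F^+$, conjugation acts both trivially and by $-1$ on the decomposition group modulo inertia. So $I_v$ is the full decomposition group at $v\mid p$, and the inert primes away from $p$ split completely in $F_\infty$.

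Let $\mathcal B\subset F^*/F^{*p}$ be the finite group of classes whose valuations away from $p$ are divisible by $p$. Let $b\neq1$ be an element of $\mathcal B$ on which conjugation acts by a sign $\pm1$. The automorphism of $F(\mu_p)/F^+$ that is non-trivial on $F$ and acts on $\mu_p$ by the same sign centralizes $\Gal(F(\mu_p,b^{1/p})/F(\mu_p))$. So it lifts to an element of order $2p$. By Chebotarev's theorem, there is an inert prime away from $p$ at which $b$ is not a $p$th power. Let $S$ consist of one such prime for each $b$. The elements of $\mathcal B$ that are $p$th powers at all primes of $S$ form a group stable under conjugation, which must be trivial. We deduce:
\begin{equation}\label{e:inj}
\V_{F_n}/\V_{F_n}^p\longrightarrow\prod_{w\mid S}F_{n,w}^*/F_{n,w}^{*p}\quad\text{is injective for all $n$.}
\end{equation}
Indeed, a non-trivial kernel would contain a non-trivial $\Gamma$-invariant element. As $\mu_p\not\subset F_n$, this element would come from $\mathcal B$, and the primes of $S$ split completely in $F_n$.

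Fix $v\mid p$, and choose $a\in F$ of valuation one at $v$ and at the primes of $S$. Put $k=F(a^{1/p})$ and $K=kF_\infty$. Then $\Gal(K/k)=\Gamma$, and $k_n/F_n$ is totally ramified above $S$. It is also totally ramified above $v$: since $\mu_p\not\subset F_v$, the polynomial $t^p-a$ stays irreducible over every abelian extension of $F_v$. Choose compatible primes $w_n$ of $k_n$ above $v$, and let $v_n$ be the primes of $F_n$ below them. Their classes define elements $x\in X_K$ and $x'\in X_{F_\infty}$, both fixed by $I_v$. Extension of ideals sends $x'$ to $px$.

\begin{lemma}\label{l:brumer}
The module $\Lambda x'$ is pseudo-null.
\end{lemma}
\begin{proof}
If not, the support of $X_{F_\infty}$ contains the ideal of a flat of codimension one whose characters are trivial on $I_v$. Choose $\chi$ in this flat non-trivial on all the other inertia groups, and let $E/F$ be cut out by $\chi$. As $d\geq2$, we have $\chi\neq1$. Write $X_{F_\infty}=\Gal(L/F_\infty)$. There is a non-zero $\Gamma$-homomorphism $X_{F_\infty}\to\Q_p(\chi)$. By inflation and restriction, it extends to a $\chi$-equivariant homomorphism $\psi:\Gal(L/E)\to\Q_p(\chi)$.

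The decomposition groups in $\Gal(L/F)$ are abelian, so $\psi$ is trivial at every prime above $p$ that does not lie above $v$. Since the class number of $E$ is finite, $\psi$ is ramified above $v$. Fix an embedding $E\subset F_v$, and let $\sigma\in\Gal(E/F^+)$ be induced by the conjugation of $F_v$. On the local units, $\psi$ is a non-zero multiple of $\log u-\log\bar u$. For a global unit $u$ of $E$, put
$$\eta=\sum_{g\in\Gal(E/F)}\chi(g)^{-1}\otimes gu.$$
The reciprocity law gives $\log\eta=\log\sigma\eta$, so $\eta=\sigma\eta$ by Brumer's theorem. But $\eta$ lies in the $\chi$-eigenspace and $\sigma\eta$ in the $\chi^{-1}$-eigenspace. Hence $\eta=0$ for all $u$. This is impossible, as $F$ is totally complex and so $\chi$ occurs in $\bar\Q\otimes\mathcal O_E^*$.
\end{proof}

\begin{proof}[Proof of Theorem {\em\ref{t:sharp}(a)}]
By Lemma \ref{l:brumer}, $p\Lambda x$ is pseudo-null. So is $\Lambda x/p\Lambda x$, being a quotient of $\F_p[[\Gamma/I_v]]$. Thus $\Lambda x$ is pseudo-null.

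Suppose $hx=0$ with $h\in\Lambda$. Then $hw_n$ is the divisor of an element of $\V_{k_n}\otimes\Z_p$. Its norm $\beta\in\V_{F_n}\otimes\Z_p$ has divisor $hv_n$. Above $S$, the extension $k_n/F_n$ is totally and tamely ramified of degree $p$, so $\beta$ is a local $p$th power there. By \eqref{e:inj}, $\beta$ is a $p$th power. Hence $p$ divides $hv_n$ for all $n$, which says that $h$ vanishes in $\F_p[[\Gamma/I_v]]$. So $\Lambda x$ maps onto this ring, of dimension $d-1$. Its support therefore contains a prime of $\fH$. That prime is minimal in the support, hence associated to $X_K$, and $\kappa>0$ by Theorem \ref{t:growth}.
\end{proof}

\subsection{Slow capitulation}\label{su:exb}

\begin{proof}[Proof of Theorem {\em\ref{t:sharp}(b)}]
Let $k$ be the compositum of an imaginary quadratic field in which $p$ splits and a real quadratic field in which $p$ is inert. The compositum $\tilde k$ of its $\Z_p$-extensions has Galois group $\tilde\Gamma\simeq\Z_p^3$. The two primes above $p$ have inertia groups $\tilde I_v$ of rank two. Their decomposition groups have rank three, since the residue extensions are already infinite in the $\Z_p^2$-extension of the imaginary quadratic field. Choose a direct summand $H\simeq\Z_p$ of $\tilde\Gamma$ meeting both $\tilde I_v$ trivially, and put $K=\tilde k^H$. The inertia groups in $\Gamma=\tilde\Gamma/H$ are open. The extension $\tilde k/K$ is unramified, which gives a surjection $\pi:X_K\to H$.

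We claim that $(X'_K)_\Gamma$ is finite. Otherwise we obtain a central extension of $\Gamma$ by $\Z_p$. Its commutator pairing vanishes on a decomposition group, which is open, so the extension is abelian. It is then $\tilde\Gamma$, and the primes above $p$ split completely in $\tilde k/K$. This contradicts the rank of their decomposition groups.

Let $\fq=\I_\Gamma$. Then $(X'_K)_\fq=0$. The kernel of $X_K\to X'_K$ is a quotient of a permutation module of finite $\Z_p$-rank, so $\fq$ kills $(X_K)_\fq$. For $Z$ as in \S\ref{su:ae}, the sequences \eqref{e:kat} and \eqref{e:katlim} give $(X_K)_\fq=\fq Z_\fq$. Hence $\fq^2$ kills $Z_\fq$, and $(X_K)_\fq$ is spanned by the elements $x=(\gamma-1)z$ with $\gamma\in\Gamma$, $z\in Z$ and $\fq^2z=0$. Each such $x$ is $\Gamma$-invariant. It lies in $X_K$, because $\Gamma$ acts through a finite quotient on the $\Z_p$-free module $Z/X_K$. Choose one with $\pi(x)\neq0$, and let $x_n\in A_{k_n}$ be its components.

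From $p^nx=(\gamma^{p^n}-1)z$ we get $p^nx_n=0$. On the other hand, each $\tilde I_v$ maps isomorphically onto an open subgroup of $\Gamma$. So the inertia groups of $\tilde k/k_n$ lie in $\tilde\Gamma^{p^{n-c_0}}$ for some constant $c_0$ and all $n\geq c_0$. As $\pi(x)\neq0$, the order of $x_n$ is at least $p^{n-c}$ for a constant $c$. Since $x$ is invariant, the image of $x_n$ in $A_{k_m}$ is $p^{2(m-n)}x_m$. It is zero for $m\geq2n$ and non-zero for $m<2n-c$.
\end{proof}

In this example, the image of $T_K$ in $\dot A_n$ has bounded exponent and order $p^{\kappa p^n+O(1)}$. Therefore $\log_p|\dot A_n|\geq\kappa p^n+n-O(1)$.

\subsection{Leopoldt's conjecture}\label{su:exc}

\begin{proof}[Proof of Theorem {\em\ref{t:sharp}(c)}]
Suppose that Leopoldt's conjecture fails for a totally real field $F$ with one prime above $p$. Then $F$ has a totally real $\Z_p^2$-extension $F_\infty$. Only one prime ramifies, so its inertia group is open; let $F'$ be the fixed field of that group. Let $k$ be the compositum of $F'$ and an imaginary quadratic field in which $p$ splits, chosen so that $\mu_p\not\subset k$. Put $K=kF_\infty$. The layers $k_n$ are CM fields, and the primes above $p$ are totally ramified in $K/k$.

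Choose compatible primes $w_n$ of $k_n$ above $p$. The classes of $w_n-\bar w_n$ define a $\Gamma$-invariant element $x\in X_K$. As $d=2$, we have $x\in X_K^0$. Suppose that the class of $w_1-\bar w_1$ capitulates in $k_m$. Then this divisor is that of some $\alpha\in(\V_{k_m}\otimes\Z_p)^-$. Since $(\mathcal O_{k_m}^*\otimes\Z_p)^-=0$, the element $\alpha$ is determined by its divisor. So it is $\Gamma$-invariant and lies in $\V_k\otimes\Z_p$. Its valuation at $w_1$ is then divisible by the ramification index $p^2$, although it equals one. Hence $x\notin\dot X_K$.
\end{proof}

\end{document}
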